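\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmargin=32mm, vmargin=27mm, includefoot, twoside]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\inv}{^{-1}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
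\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\con}{con}

\begin{document}
\title{Trees, derivatives and Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Caprace and De Medts which
recognise algebraic groups among the boundary-transitive automorphism groups
of locally finite trees. When the end stabilisers are metabelian, we obtain the
local field and the embedding in $\PGL_2$ by differentiating the action on the
boundary. When a contraction group is closed and torsion-free, we obtain the
$p$-adic structure from the Sylow subgroups of an edge stabiliser. Neither proof
uses the structure theory of Moufang sets.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

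\section{Introduction}

Throughout, $T$ is a locally finite tree with no vertex of valency one and with
at least three ends; the last convention, implicit in \cite{CDM}, only excludes
the line. We write $\bd T$ for the space of ends and give $\Aut(T)$ the compact
open topology. A simple algebraic group of rank one over a non-Archimedean local
field acts on such a tree, transitively on the ends, but so do many non-linear
groups. P.-E.~Caprace and T.~De Medts \cite{CDM} found two conditions which
force a group of this kind to be algebraic. Our purpose is to prove both of
their theorems by more direct means.

\subsection{The two linearity criteria}

The first criterion singles out the projective groups.

\begin{thmintro}[{\cite[Theorem~A]{CDM}}]\label{thm:A}
Suppose that $G \leq \Aut(T)$ is closed, non-compact and transitive on $\bd T$,
and that the stabiliser of an end is metabelian.

Then, up to scaling, $T$ is isometric to the Bruhat--Tits tree of $\PGL_2(k)$
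for some non-Archimedean local field $k$, by an isometry which identifies $G$
with a closed subgroup of $\PGL_2(k)$ containing $\PSL_2(k)$.
\end{thmintro}

The second one involves the \textbf{contraction group}
\[
\con(t) = \{ g \in G \mid t^n g t^{-n} \to 1 \text{ as } n \to \infty \}
\]
of an element $t \in G$.

\begin{thmintro}[{\cite[Theorem~B]{CDM}}]\label{thm:B}
Suppose that $G \leq \Aut(T)$ is closed, non-compact and transitive on $\bd T$,
and that $\con(t)$ is closed and torsion-free for some hyperbolic $t \in G$.

Then there exist a finite extension $k$ of some $\QQ_p$, a semisimple $k$-group
$\GG$ of $k$-rank one, and a continuous open homomorphism $\GG(k) \to G$ with
characteristic image of finite index. Up to scaling, $T$ is
$\GG(k)$-equivariantly isometric to the Bruhat--Tits tree of $\GG(k)$.
\end{thmintro}

\subsection{Relation to the earlier proofs}

In \cite{CDM}, both theorems are obtained by showing that $\bd T$ is a Moufang
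set and appealing to the theory of those objects. Theorem~\ref{thm:A} then rests
on Segev's theorem that proper Moufang sets with abelian root groups are special
\cite{Segev}, and on the classification of special Moufang sets with abelian Hua
subgroup by De Medts--Weiss \cite{DW} and Gr\"uninger \cite{Gr10}. A
generalisation to all closed abelian root groups was proved by
Caprace--Gr\"uninger \cite{CG}; it uses Segev's theorem, Theorem~\ref{thm:B} and
a classification of certain twin trees.

We replace these results by one computation. An element $w$ which swaps two ends
has a derivative, with values in their common stabiliser. A Taylor expansion
shows that $Q = 1/w'$ is a quadratic map, and the field is then read off from
$Q$. The only inputs are a lemma of Burger--Mozes on double transitivity and
textbook facts on local fields and the tree of $\PGL_2$.

For Theorem~\ref{thm:B}, a result of Gl\"ockner--Willis \cite{GW} splits
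$\con(t)$ into $p$-adic factors, and the problem is to show that only one prime
occurs. This is done in \cite{CDM} by an analysis of sub-Moufang sets, which
uses Pennington's theorem on products of nilpotent groups, results on locally
compact simple groups, the list of rank one $p$-adic groups, and the theorems of
Segev and Segev--Weiss \cite{SW}. We use Tate's normal complement theorem
instead. It shows that an edge stabiliser is virtually pronilpotent. Two
distinct primes would then give commuting elements in opposite root groups,
which is absurd. Like \cite{CDM}, we rely on general results on contraction
groups and on $p$-adic analytic and algebraic groups; these are stated where
they are needed.

\subsection{Sources of the ideas}

The reduction to root groups in Section~\ref{sec:root} follows \cite{CDM}, as do
the use of a product decomposition to prove analyticity and the use of the degree
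$[F:F^2]$ in characteristic~$2$. The values of $Q$ are essentially the Hua maps,
and Lemma~\ref{lem:identities} restates standard identities, see \cite{DS}.
Differentiation by means of a dilation is modelled on Pansu \cite{Pansu}, and
Lemma~\ref{lem:Taylor} gives the first terms of the series for the quasi-inverse
in a Jordan pair \cite{Loos}. Gr\"uninger \cite{Gr24} has used valuations to
prove that Hua maps are quadratic, for Moufang sets assumed to be special. That
Tate's theorem yields virtual pronilpotency is recorded by Reid
\cite[Corollary~2.13]{Reid}. The final passage from an analytic group to an
algebraic one is of a familiar kind; compare \cite{CCLTV} and \cite{CS}.

\section{From the hypotheses to root groups}\label{sec:root}

From now on, $G \leq \Aut(T)$ is closed, non-compact and transitive on $\bd T$.

\subsection{Double transitivity}

If one end were isolated, all would be; then $\bd T$ would be finite and
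$\Aut(T)$ compact. We may therefore erase the vertices of valency two and obtain
a \textbf{thick} tree, that is, one with all valencies at least three. We shall
see in a moment that $G$ is transitive on its edges, so that this operation only
rescales $T$. We thus assume that $T$ is thick. In particular, an automorphism
of $T$ is determined by its action on $\bd T$.

\begin{prop}[{\cite[Lemma~3.1.1]{BM}}]\label{prop:BM}
The group $G$ is doubly transitive on $\bd T$, and each vertex stabiliser $G_v$
is transitive on $\bd T$. \qed
\end{prop}

Hence $G_v$ is transitive on the geodesic paths of any given length issuing from
$v$, and $G$ is edge-transitive. Given a geodesic path $v_0 v_1 v_2 v_3$, some
element of $G_{v_2} G_{v_1}$ maps $(v_0, v_1)$ to $(v_2, v_3)$, and is therefore
hyperbolic.

We fix a hyperbolic element $t \in G$; for Theorem~\ref{thm:B} we take the given
one. Let $\ell$ be its axis, $0$ its attracting end and $\infty$ its repelling
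end. Put $H = G_0 \cap G_\infty$, let $H_c$ be the compact group of elements of
$H$ fixing $\ell$ pointwise, and choose $w \in G$ swapping $0$ and $\infty$.

For a vertex $v$, let $\Omega_v$ be the set of ends $x \neq \infty$ such that
$v$ lies on the line $(\infty, x)$. The elliptic elements of $G_\infty$ are those
which fix pointwise a ray towards $\infty$. They form an open normal subgroup of
$G_\infty$ with cyclic quotient. Such an element fixes a vertex $v \in \ell$ if
and only if it maps $0$ into $\Omega_v$.

\subsection{Root groups}

By a \textbf{root group} at $\infty$ we mean a closed normal subgroup $U$ of
$G_\infty$ acting regularly on $\bd T \setminus \{\infty\}$. Given $U$, we have
$G_\infty = U \rtimes H$. We put $U_\xi = g U g\inv$ for $\xi = g(\infty)$, and
$U(v) = U \cap G_v$ for each vertex $v \in \ell$.

\begin{lem}\label{lem:root}
Let $U$ be a root group.
\begin{enumerate}[\rm (i)]
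\item The compact open subgroups $U(v)$, $v \in \ell$, exhaust $U$ and form a
basis of identity neighbourhoods in $U$. The orbit of $0$ under $U(v)$ is
$\Omega_v$, and $U \leq \con(t)$.
\item The centraliser in $G$ of a non-trivial element of $U_\xi$ fixes $\xi$. In
particular, non-trivial elements of $U_0$ and $U_\infty$ never commute.
\end{enumerate}
\end{lem}

\begin{proof}
A non-trivial element of $U_\xi$ fixes no end other than $\xi$. This gives (ii),
and shows that all elements of $U$ are elliptic. So the $U(v)$ form a chain of
compact open subgroups with union $U$ and intersection $U \cap H = 1$, and the
orbit of $0$ under $U(v)$ is $\Omega_v$. Finally
$t^n U(v) t^{-n} = U(t^n v)$, and $t^n v$ tends to $0$.
\end{proof}

\subsection{Existence of root groups}

The hypotheses of each theorem provide a root group.

\begin{lem}\label{lem:metabelian}
If $G_\infty$ is metabelian, then there is an abelian root group, and $H$ is
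abelian.
\end{lem}

\begin{proof}
The closure $U$ of $[G_\infty, G_\infty]$ is abelian, normal in $G_\infty$, and
consists of elliptic elements. Let $g \in G_\infty$ and choose $v \in \ell$ with
$g(0) \in \Omega_v$. The elements $u_n = g t^n g\inv t^{-n} \in U$ satisfy
$u_n(0) = g t^n g\inv(0) \to g(0)$. Hence they eventually lie in the compact
group $G_v$, and any accumulation point maps $0$ to $g(0)$. Thus $U$ is
transitive on $\bd T \setminus \{\infty\}$. Being abelian, it is regular, and
$H \cong G_\infty / U$ is abelian.
\end{proof}

\begin{lem}\label{lem:closed}
If $\con(t)$ is closed, then it is a root group.
\end{lem}

\begin{proof}
Let $P_t$ be the group of all $g \in G$ such that $(t^n g t^{-n})_{n \geq 0}$ is
bounded; it contains $\con(t)$ as a normal subgroup. For any element $t$ of a
metrisable totally disconnected locally compact group, one has
$P_t = \con(t) (P_t \cap P_{t\inv})$ by \cite[Corollary~3.17]{BW}. Here
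$d(v, t^n g t^{-n} v) = d(t^{-n} v, g t^{-n} v)$ for $v \in \ell$, so
$P_t = G_\infty$ and $P_{t\inv} = G_0$. Thus $G_\infty = \con(t) H$, and
$\con(t)$ is transitive on $\bd T \setminus \{\infty\}$.

The elements of $\con(t)$ are elliptic, so $C = \con(t) \cap H$ is a closed
subgroup of $H_c$. Conjugation by $t$ preserves $C$ and its Haar probability
measure $\mu$. If $V \leq C$ is open, then
$\mu(V) = \mu(t^{-n} V t^n) \to 1$ by dominated convergence, whence $V = C$.
Since $C$ is profinite, it is trivial.
\end{proof}

\section{Metabelian stabilisers and $\PGL_2$}

In this section, $U$ is an abelian root group and $H$ is abelian. We write $U$
additively and identify it with $\bd T \setminus \{\infty\}$ through the orbit
of $0$. We denote by $\tau_a$ the element $a \in U$ viewed in $G$, so that
$\tau_a(x) = a + x$, with $a + \infty = \infty$. The group $H$ acts faithfully on
$U$ by continuous automorphisms. It generates a commutative subring $R$ of
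$\End(U)$.

\subsection{Derivatives}

The root group $U_0$ consists of the elements $\sigma_y = w\inv \tau_y w$ with
$y \in U$. If $g \in G$ and $a \in U$ satisfy $g(a) \neq \infty$, then
$\tau_{-g(a)}\, g\, \tau_a$ belongs to $G_0 = H \ltimes U_0$. So there are unique
elements $g'(a) \in H$ and $y \in U$ such that
\begin{equation}\label{eq:derivative}
g(a + z) = g(a) + g'(a)\, \sigma_y(z) \qquad \text{for all } z \in \bd T.
\end{equation}
Locating the point $z$ which is sent to $\infty$, we find
\begin{equation}\label{eq:pole}
y = - w\bigl( g\inv(\infty) - a \bigr).
\end{equation}
We call $g'(a)$ the \textbf{derivative} of $g$ at $a$. Since the projection
$G_0 \to H$ is a homomorphism, the chain rule
$(g_1 g_2)'(a) = g_1'(g_2(a))\, g_2'(a)$ holds. Moreover $\tau_b'(a) = 1$, and
$h'(a) = h$ for $h \in H$.

Fix $e \in U \setminus \{0\}$. Replacing $w$ by $w'(e)\inv w$, we arrange that
$w'(e) = 1$. Define $Q \colon U \to H \cup \{0\} \subseteq R$ by
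\[
Q(0) = 0, \qquad Q(x) = w'(x)\inv \quad (x \neq 0).
\]
The example to keep in mind is $w(x) = -1/x$, where $Q(x) = x^2$. Put
$c = w^2 \in H$ and $\bar h = w h w\inv$ for $h \in H$. Then $\bar c = c$ and
$\bar{\bar h} = h$.

\begin{lem}\label{lem:identities}
For all $x \in U \setminus \{0\}$ and $h \in H$, we have:
\begin{enumerate}[\rm (i)]
\item $c\, Q(wx)\, Q(x) = 1$.
\item $Q(hx) = h \bar h\inv Q(x)$.
\item $c\, Q(-x)\, \overline{Q(x)} = 1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), differentiate $w^2 = c$ and $wh = \bar h w$ at $x$.

By \eqref{eq:derivative} we have
$w \tau_x w\inv \in U\, Q(x)\inv w\inv\, U$. Comparing the inverse of this
relation with the same relation for $-x$, we get
$w Q(x) = \tau_a\, Q(-x)\inv w\inv \tau_b$ for some $a, b \in U$. Evaluation at
$\infty$ gives $a = 0$. Then $\tau_b \in H$, so $b = 0$. This is (iii).
\end{proof}

\subsection{A Taylor expansion}

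Identify $\ell$ isometrically with $\RR$, in such a way that the end $\infty$
lies in the positive direction and $w$ acts as $s \mapsto -s$. Put $|0| = 0$ and,
for $x \in U \setminus \{0\}$, put $|x| = 2^s$, where $s$ is the vertex of $\ell$
closest to $x$. The balls around $0$ are the groups $U(v)$. Hence $|x - y|$ is a
complete ultrametric defining the topology of $U$, and its balls are the sets
$\Omega_v$, where $v$ runs over all vertices of $T$.

We have $|wx| = |x|\inv$. Each $h \in H$ translates $\ell$, so $|hx| = |h|\,|x|$
for a homomorphism $h \mapsto |h|$ from $H$ to $\RR_{>0}$. Note that $|c| = 1$
and $|t| < 1$. We also put $|0| = 0$ for $0 \in R$.

\begin{lem}\label{lem:Taylor}
We have $|Q(x)| = |x|^2$ for all $x \in U$. If $|x|\,|y| < 1$, then
\[
|\sigma_y(x) - x| = |x|^2 |y| \qquad \text{and} \qquad
|\sigma_y(x) - x - Q(x) y| = |x|^3 |y|^2 .
\]
\end{lem}

\begin{proof}
We may assume $x \neq 0$. Apply \eqref{eq:derivative} and \eqref{eq:pole} to
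$g = w\inv$ at $a = wx$, where the derivative is $Q(x)$. This gives
\begin{equation}\label{eq:swap}
w\inv(wx + y) = x + Q(x)\, \sigma_{\tilde x}(y) \qquad \text{for all } y \in \bd T,
\end{equation}
with $\tilde x = -w(-wx)$, so that $|\tilde x| = |x|$. For $y = \infty$ we obtain
$0 = x + Q(x)\, w\inv(\tilde x)$, whence $|Q(x)| = |x|^2$.

Now let $0 < |x|\,|y| < 1$. The left side of \eqref{eq:swap} is $\sigma_y(x)$.
Since $|\tilde x| < |wy|$, we have
$|\sigma_{\tilde x}(y)| = |\tilde x + wy|\inv = |y|$, and the first estimate
follows. Applied to the pair $(y, \tilde x)$, it says that
$|\sigma_{\tilde x}(y) - y| = |y|^2 |x|$. Inserting this in \eqref{eq:swap} gives
the second estimate.
\end{proof}

\subsection{The map $Q$ is quadratic}

Define a symmetric map $f \colon U \times U \to R$ by
\[
f(x, z) = Q(x + z) - Q(x) - Q(z).
\]
The next statement is the heart of the proof.

\begin{prop}\label{prop:quadratic}
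The map $f$ is $R$-bilinear, and for all $x, y, z \in U$ with $x \neq 0$,
\begin{equation}\label{eq:key}
f(x, z)\, y = - c\, Q(x)\, f(wx, y)\, z .
\end{equation}
\end{prop}

\begin{proof}
Fix $x \neq 0$ and $y$, and put $y_n = t^n y$ and $\eps = |t|$. Below, $n$ is
large, and the implied constants do not depend on $n$. Let
$b_n = \sigma_{y_n}'(x)$. The chain rule, applied to
$\sigma_{y_n} = c\inv w \tau_{y_n} w$, gives
\begin{equation}\label{eq:bn}
b_n\inv = c\, Q(wx + y_n)\, Q(x).
\end{equation}
In particular $|b_n| = 1$. By \eqref{eq:derivative} and \eqref{eq:pole}, for each
$z \in U$ we have
\[
\sigma_{y_n}(x + z) - \sigma_{y_n}(x) = b_n\, \sigma_{\tilde y_n}(z),
\qquad \text{where } \tilde y_n = - (w \tau_{-x} w\inv)(-y_n).
\]
As $w \tau_{-x} w\inv$ is a fixed element of $U_0$, Lemma~\ref{lem:Taylor} shows
that $\tilde y_n = y_n + O(\eps^{2n})$. Expanding the three terms by the same
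lemma, we find
\[
(b_n - 1) z = \bigl( Q(x+z) - Q(x) - b_n Q(z) \bigr) y_n + O(\eps^{2n}).
\]
It follows first that $b_n z \to z$ for every $z \in U$. Multiplying by $t^{-n}$,
which commutes with $R$, we then get
\begin{equation}\label{eq:limit}
\lim_{n \to \infty} t^{-n} (b_n - 1) z = f(x, z)\, y .
\end{equation}
So $z \mapsto f(x, z) y$ is a pointwise limit of elements of the commutative ring
$R$, and is therefore $R$-linear. Since $y$ is arbitrary and $f$ is symmetric,
$f$ is $R$-bilinear.

We can now write $Q(wx + y_n) = Q(wx) + t^n f(wx, y) + Q(y_n)$. By \eqref{eq:bn}
and Lemma~\ref{lem:identities}(i), this yields
\[
t^{-n}(b_n - 1) = - b_n t^{-n} (b_n\inv - 1)
= - b_n\, c\, Q(x) \bigl( f(wx, y) + t^{-n} Q(y_n) \bigr).
\]
Here $|t^{-n} Q(y_n)| = \eps^n |y|^2 \to 0$. Thus the limit in \eqref{eq:limit}
is also equal to the right side of \eqref{eq:key}.
\end{proof}

\subsection{Construction of the field}

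\begin{prop}\label{prop:field}
There is an isometric isomorphism from $U$ onto the additive group of a valued
field $k$, under which $H$ acts by multiplications and $w$ acts as
$x \mapsto -1/x$.
\end{prop}

\begin{proof}
Let $\fm$ be a maximal ideal of $R$, and write $\equiv$ for congruence modulo
$\fm$. For $x \neq 0$ the element $Q(x)$ is a unit, so $Q(x) \not\equiv 0$.

\medskip \noindent
\emph{Case 1: $f \not\equiv 0$.}
By bilinearity and Lemma~\ref{lem:identities}(ii), we have
$h^2 f = h \bar h\inv f$, so $\bar h \equiv h\inv$ for all $h \in H$. Then
Lemma~\ref{lem:identities}(iii) reads $c\, Q(-x) \equiv Q(x)$. This implies
$c f \equiv f$, that is, $c \equiv 1$. Hence
\[
f(x, x) = - f(x, -x) = Q(x) + Q(-x) \equiv 2 Q(x).
\]
Applying $f(a, \cdot)$ to \eqref{eq:key} gives
$f(x, z) f(a, y) = - c\, Q(x) f(wx, y) f(a, z)$. The right side is symmetric in
$a$ and $z$, hence so is the left side. Taking $a = x$ and $y = z$, we obtain
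\[
f(x, z)^2 = f(x, x) f(z, z) \equiv 4\, Q(x) Q(z).
\]
Therefore $2 \not\equiv 0$, and $f(e, \cdot)$ induces an injective $R$-linear map
$U \to R/\fm$. So $\fm U = 0$, which means that $\fm = 0$. Thus $k = R$ is a
field and $U = ke$.

Identify $U$ with $k$ by $r \mapsto re$. Since $f(e, e) = 2Q(e) = 2$, we have
$f(x, z) = 2xz$ and $Q(x) = x^2$. Now \eqref{eq:key} says that $wx = -1/x$. The
norm on $U$ is multiplicative, because $Q$ is and $|x|^2 = |Q(x)|$.

\medskip \noindent
\emph{Case 2: $f \equiv 0$.}
Now $Q$ induces an injective additive map $U \to R/\fm$. By
Lemma~\ref{lem:identities}(ii), an element $h \in H$ with $\bar h = h$ satisfies
$Q(hx) = Q(x)$ for all $x$, and so is trivial. Hence $c = 1$, and $h \bar h = 1$
for all $h \in H$. Lemma~\ref{lem:identities} thus becomes
\[
Q(wx) = Q(x)\inv, \qquad Q(hx) = h^2 Q(x), \qquad Q(-x) = Q(x).
\]
The last identity gives $2U = 0$. So squaring is additive on $R$, and
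$Q(rx) \equiv r^2 Q(x)$ for all $r \in R$. Taking $r \in \fm$, we see once more
that $\fm = 0$. Thus $R$ is a field of characteristic~$2$, and $Q$ is an
isomorphism of $U$ onto an additive subgroup $k \subseteq R$. This subgroup
contains $1$ and is stable under multiplication by squares. In the coordinate
$Q$, the group $H$ acts by multiplications and $w$ by inversion.

It remains to see that $k$ is a field. For $r \in R$ we have $r^2 = Q(re)$. Hence
$\|r\| = |re| = |r^2|^{1/2}$ is an absolute value on $R$, and
$\|Q(x)\| = |x|^2$. So $k$ is complete and locally compact. Let $F$ be the
completion of $R$, and $F^2$ its closed subfield of squares. Then $k$ is closed
in $F$, so it is an $F^2$-subspace with $F^2 \subseteq k \subseteq F$. It follows
that $F \cong F^2$ is a non-discrete locally compact field of
characteristic~$2$. Thus $F \cong \FF_q(\!(s)\!)$ and $[F : F^2] = 2$, so $k$ is
either $F^2$ or $F$. We equip it with the absolute value $\|\cdot\|^{1/2}$.
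\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:metabelian}, the results of this section apply. The field $k$
of Proposition~\ref{prop:field} is non-discrete, locally compact and ultrametric,
so it is a non-Archimedean local field. The group $G$ is generated by $U$, $H$
and $w$. Hence it acts on $\bd T = k \cup \{\infty\}$ as a subgroup of
$\PGL_2(k)$. It contains $U_\infty$ and $U_0$, which generate $\PSL_2(k)$.

Since $T$ is thick, $v \mapsto \Omega_v$ is a bijection from the vertices of $T$
to the balls of $k$. Two vertices are adjacent exactly when one ball is a maximal
proper sub-ball of the other. This is the usual model of the Bruhat--Tits tree of
$\PGL_2(k)$, with boundary $k \cup \{\infty\}$; see \cite[Chapter~II]{Serre}. The
resulting isomorphism of trees is $G$-equivariant, because it is so on the ends.
Finally, $\PGL_2(k)$ acts faithfully, continuously and properly on its tree. So
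it embeds as a closed subgroup of $\Aut(T)$, and $G$ is closed in it.
\end{proof}

\section{Torsion-free root groups and $p$-adic groups}

\subsection{Products of groups of finite rank}

A profinite group has \textbf{finite rank} if its closed subgroups are
topologically generated by a bounded number of elements. We use the following
three results.
\begin{itemize}
\item A pro-$p$ group which is a product of finitely many closed subgroups of
finite rank has finite rank \cite[Theorem~3.17]{DDMS}.
\item A topological group is $p$-adic analytic if and only if it has an open
pro-$p$ subgroup of finite rank \cite[Corollary~8.33]{DDMS}.
\item Let $N$ be a normal subgroup and $S$ a Sylow $p$-subgroup of a finite
group. If $N \cap S$ lies in the Frattini subgroup $\Phi(S)$, then $N$ has a
normal $p$-complement (Tate \cite{Tate}; see \cite[IV.4.7]{Huppert}).
\end{itemize}

\begin{lem}\label{lem:Sylow}
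Let $K = AB$ be a profinite group, where $A$ and $B$ are closed subgroups of
finite rank whose orders involve only finitely many primes.

Then $K$ has an open pronilpotent subgroup. If $A$ and $B$ are virtually pro-$p$,
then $K$ is $p$-adic analytic.
\end{lem}

\begin{proof}
Let $q$ be a prime. Choose Sylow $q$-subgroups $A_q \leq A$ and $B_q \leq B$, and
a Sylow $q$-subgroup $S_q$ of $K$ containing $A_q$. Then
$B_q \leq (ab)\inv S_q (ab)$ for some $a \in A$ and $b \in B$. Replacing $A_q$,
$B_q$, $S_q$ by $a\inv A_q a$, $b B_q b\inv$, $a\inv S_q a$, we may assume that
$S_q$ contains both $A_q$ and $B_q$. If $K$ is finite, then
\[
|A_q B_q| = \frac{|A_q|\,|B_q|}{|A_q \cap B_q|}
\geq \frac{|A|_q\, |B|_q}{|A \cap B|_q} = |S_q| .
\]
Applying this to all finite quotients, we get $S_q = A_q B_q$ in general. So
every $S_q$ has finite rank, and almost all are trivial. If $A$ and $B$ are
virtually pro-$p$, then $S_q$ is finite for $q \neq p$. In that case $K$ has an
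open pro-$p$ subgroup, of finite rank, which proves the second assertion.

Since $S_q$ is finitely generated, $\Phi(S_q)$ is open in $S_q$. Hence $K$ has an
open normal subgroup $N$ with $N \cap S_q \leq \Phi(S_q)$ for all $q$. These
inclusions persist in $K/M$ for every open normal subgroup $M$ of $K$ contained
in $N$. By Tate's theorem, $N/M$ has a normal $q$-complement for every $q$, so it
is nilpotent. Thus $N$ is pronilpotent.
\end{proof}

\subsection{Only one prime occurs}

For the rest of the paper, $U$ is a torsion-free root group. By
Lemma~\ref{lem:root}(i), the following theorem applies to it.

\begin{thm}[{\cite[Theorem~B]{GW}, \cite[Theorem~3.5(ii)]{Wang}}]\label{thm:GW}
Let $U$ be a torsion-free totally disconnected locally compact group, with an
automorphism whose powers tend pointwise to $1$.

Then $U \cong V_1 \times \dots \times V_r$, where $V_i \neq 1$ is the group of
$\QQ_{p_i}$-points of a unipotent algebraic group, and $p_1, \dots, p_r$ are
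distinct primes. \qed
\end{thm}

In particular, root groups are divisible, and so they lie in every subgroup of
finite index of $G$.

\begin{prop}\label{prop:analytic}
We have $r = 1$, and $G$ is $p$-adic analytic for $p = p_1$.
\end{prop}

\begin{proof}
The factor $V_i$ is the set of $u \in U$ with $u^{p_i^n} \to 1$, so $H$
normalises it. The exponential map identifies $V_i$ with its Lie algebra $\fv_i$,
and continuous automorphisms of $V_i$ are linear in these coordinates. As $H$
acts faithfully on $U$, we obtain a continuous injective homomorphism
\begin{equation}\label{eq:faithful}
H \to \GL(\fv_1) \times \dots \times \GL(\fv_r).
\end{equation}
Compact subgroups of $V_i$ and of $\GL(\fv_i)$ are virtually pro-$p_i$ and of
finite rank. Hence $H_c$ and the compact subgroups of the root groups have finite
rank, and their orders involve only finitely many primes.

Let $\{v, v'\}$ be an edge of $\ell$, with $v'$ on the side of $\infty$. Put
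\[
K = G_v \cap G_{v'}, \qquad A = K \cap U_0, \qquad
B = K \cap G_\infty = U(v) \rtimes H_c .
\]
For $g \in K$, the line $(0, g(\infty))$ passes through $v'$. The element of
$U_0$ mapping $\infty$ to $g(\infty)$ is elliptic, so it fixes the ray $(0, v']$
and belongs to $A$. Thus $K = AB$. By Lemma~\ref{lem:Sylow}, the group $K$ has an
open pronilpotent subgroup $N$.

If $r \geq 2$, then $N \cap V_1 \leq U_\infty$ is a non-trivial pro-$p_1$ group
and $N \cap w V_2 w\inv \leq U_0$ is a non-trivial pro-$p_2$ group. They commute
because $N$ is pronilpotent, contrary to Lemma~\ref{lem:root}(ii). So $r = 1$.
Now $A$ and $B$ are virtually pro-$p$, and Lemma~\ref{lem:Sylow} shows that the
open subgroup $K$ is $p$-adic analytic.
\end{proof}

\subsection{The Lie algebra is simple}

Let $\fg$, $\fh$ and $\fu_\xi$ be the Lie algebras over $\QQ_p$ of $G$, $H$ and
$U_\xi$.

\begin{prop}\label{prop:simple}
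The Lie algebra $\fg$ is simple, and $\Ad \colon G \to \Aut(\fg)$ is injective.
\end{prop}

\begin{proof}
An element of the kernel of $\Ad$ centralises an open subgroup of $G$, hence a
non-trivial element of every root group. By Lemma~\ref{lem:root}(ii) it fixes all
ends, and so is trivial.

The decomposition $K = A\, U(v)\, H_c$ found above gives
$\fg = \fu_0 + \fu_\infty + \fh$. The eigenvalues of $\Ad(t)$ have absolute value
less than $1$ on $\fu_\infty$, since $t$ contracts $U_\infty$. Symmetrically,
they have absolute value greater than $1$ on $\fu_0$. On $\fh$ they have absolute
value $1$, because $t$ normalises $H_c$, which is finitely generated and thus has
arbitrarily small open characteristic subgroups.

Let $\fa \neq 0$ be an ideal of $\fg$ invariant under a subgroup $G_1$ of finite
index in $G$. As $G_1$ contains a positive power of $t$, the ideal $\fa$ is the
sum of its intersections with $\fu_0$, $\fu_\infty$ and $\fh$. By the injectivity
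of \eqref{eq:faithful}, the algebra $\fh$ acts faithfully on $\fu_\infty$. So
$\fa \cap \fh \neq 0$ implies $\fa \cap \fu_\infty \neq 0$. In all cases,
$\fa \cap \fu_\xi \neq 0$ for some $\xi$. This then holds for every $\xi$, since
$G_1$ contains the root groups and is therefore transitive on $\bd T$.

By Lemma~\ref{lem:root}(ii), non-zero elements of $\fu_0$ and $\fu_\infty$ do not
commute. Hence $[\fa_1, \fa_2] \neq 0$ for any two such ideals $\fa_1$ and
$\fa_2$, distinct or not. So $\fg$ has no non-zero abelian characteristic ideal,
and is semisimple. Its simple factors commute and are invariant under a subgroup
of finite index, so there is only one.
\end{proof}

\subsection{The algebraic group and its tree}

We need the following standard facts about $p$-adic algebraic groups.
\begin{itemize}
\item An isogeny of semisimple $\QQ_p$-groups induces an open map on rational
points, whose image has finite index \cite[\S3.1 and Theorem~6.14]{PR}.
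\item Let $\GG$ be simply connected and absolutely almost simple over a finite
extension $k$ of $\QQ_p$, with $\GG(k)$ non-compact. Then $\GG$ is $k$-isotropic,
and $\GG(k)$ is generated by the $k$-points of unipotent $k$-subgroups
\cite[Theorems~3.1 and~7.6]{PR}. Every proper open subgroup of $\GG(k)$ is
compact \cite{Prasad}.
\item If moreover $\GG$ has $k$-rank one, then $\GG(k)$ acts continuously and
properly on its Bruhat--Tits tree, which is thick, and the action is transitive
on the ends \cite{Tits}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:closed}, the group $U = \con(t)$ is a torsion-free root group,
so Proposition~\ref{prop:simple} applies. All derivations of $\fg$ are inner.
Hence $\Ad$ has bijective differential, and identifies $G$ with an open subgroup
of $\Aut(\fg)$.

Consider the algebraic automorphism group of $\fg$. The simply connected cover of
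its identity component is almost $\QQ_p$-simple. It is therefore the Weil
restriction of a simply connected, absolutely almost simple group $\GG$ over a
finite extension $k$ of $\QQ_p$. The natural homomorphism
$\pi \colon \GG(k) \to \Aut(\fg)$ is continuous and open, with finite kernel and
image of finite index. The subgroup $\pi\inv(G)$ is open and non-compact, so it is
the whole of $\GG(k)$. Thus $\pi$ is a continuous open homomorphism from
$\Gamma = \GG(k)$ to $G$, whose image $G^+$ has finite index.

The group $\Gamma$ is generated by divisible subgroups. So $G^+$ is the smallest
subgroup of finite index of $G$, and in particular is characteristic. For the
same reason, $\Gamma$ acts without inversion on any tree. A split torus of rank
two would give a discrete subgroup $\ZZ^2$ of $\Gamma$. That subgroup would act
freely on $T$, which is impossible. Hence $\GG$ has $k$-rank one.

Let $X$ be either $T$ or the Bruhat--Tits tree of $\Gamma$. In both cases
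$\Gamma$ acts properly on $X$ and transitively on $\bd X$; for $T$, this is
because $G^+$ contains the root groups. By Proposition~\ref{prop:BM}, each vertex
stabiliser $\Gamma_x$ is transitive on the geodesic paths of length two issuing
from $x$. As $X$ is thick, it follows that $\Gamma_x$ fixes no other vertex, and
that the stabiliser of an edge fixes no third vertex. Every compact subgroup of
$\Gamma$ fixes a vertex. So $x \mapsto \Gamma_x$ is an equivariant bijection from
the vertices of $X$ to the maximal compact subgroups of $\Gamma$. Moreover,
distinct vertices $x$ and $y$ are adjacent if and only if
$\Gamma_x \cap \Gamma_y$ lies in no third maximal compact subgroup. This
description of $X$ depends only on $\Gamma$, so the two trees are equivariantly
isomorphic.
\end{proof}

\begin{remark}
The proof uses only the existence of a torsion-free root group. The conclusion of
Theorem~\ref{thm:B} therefore holds for all groups which are boundary-Moufang in
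the sense of \cite{CDM} and have torsion-free root groups. We also recover
\cite[Theorem~C]{CDM}: if $\con(t)$ is closed, then it is a root group by
Lemma~\ref{lem:closed}, and it is the only one at $\infty$ by
Lemma~\ref{lem:root}(i).
\end{remark}

\end{document}
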